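\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Indep}
\DeclareMathOperator{\Bessel}{Bessel}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A short proof of the hard edge limits for two coupled matrices]
{A short proof of the hard edge limits for the product of two coupled random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akemann and Strahov showed that the squared singular values of the product of two coupled complex Gaussian matrices have three hard edge limits. Depending on the strength of the coupling one finds the Bessel kernel, a Meijer G-kernel, or a kernel that interpolates between them. We prove this theorem directly from the finite sum that defines the correlation kernel, using dominated convergence and classical formulae for Bessel functions. Neither a Christoffel--Darboux formula nor a contour integral is needed at finite matrix size. The proof corrects a factor of $2$ in the interpolating kernel. It also gives a series for this kernel, which maps it to the representation found by Liu.
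\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Introduction}

The smallest singular values of a large complex Gaussian matrix are described by the Bessel kernel, see Forrester \cite{Forrester}. For a product of independent Gaussian matrices this role is taken by the Meijer G-kernel of Kuijlaars and Zhang \cite{KZ}. A model introduced by Osborn \cite{Osborn} connects the two situations. It consists of two matrices coupled through a parameter $\mu$. They are adjoints of each other at $\mu=0$ and independent at $\mu=1$. Akemann and Strahov \cite{AS1} computed the correlation kernel of the squared singular values of the $N\times N$ product. In \cite{AS2} they took $\mu=gN^{-\kappa}$ and found three limits at the origin: the Bessel kernel for $\kappa>1$, a new kernel $\mathbb S(x,y;g)$ for $\kappa=1$, and the Meijer G-kernel for $0\le\kappa<1$.

The proof in \cite{AS2} starts from a Christoffel--Darboux formula, which rests on five term recurrence relations derived in \cite{AS1}. This formula is turned into a double contour integral, whose leading orders in $N$ cancel. For $\kappa<1$ a second representation is used, which contains a Gauss hypergeometric function.

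The simplest other approach known to us is due to Liu \cite[Thms. 1.2 and 1.3]{Liu}. He derived a different double contour integral at finite $N$, for a more general model, and showed that the regime depends only on the limit of $N\mu$. Akemann, Checinski, Liu and Strahov \cite{ACLS} extended this further. Their method gives the interpolating kernel in a form different from that of \cite{AS2}, and the passage between the two forms was left as an open problem in \cite[after Thm. 1.5]{ACLS}. For fixed coupling, Silva and Zhang \cite{SZ} also obtained the Meijer G-kernel from a $4\times4$ Riemann--Hilbert problem.

Here we show that the theorem of \cite{AS2} needs no resummation of the kernel. The kernel is defined as a sum over $n<N$, and we treat it as a Riemann sum in $n/N$. If $N\mu$ stays bounded, the limit can be taken term by term, and a single estimate covers both $\kappa>1$ and $\kappa=1$. If $N\mu\to\infty$, one of the sums involved has large alternating terms. A classical Hankel integral reduces it to the binomial expansion of $(1-r)^n$ with $0<r<1$. The bound needed for dominated convergence then says only that a binomial probability is at most one.

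Taking termwise limits in an explicit sum for the kernel is the method of Borodin \cite{Borodin} for his biorthogonal ensembles. A sum of Borodin's type for the present model is given in \cite[Thm. 3.3]{AS1}, where it is used at fixed $N$. Our Hankel integral can be viewed as a real counterpart of one of the two contour integrals in \cite{Liu}. We do not treat the finite rank perturbations covered in \cite{Liu,ACLS}.

The rest of this section defines the kernels and states the results. Section \ref{Comparison} compares $\mathbb S(x,y;g)$ with the kernel of \cite{Liu,ACLS}, and is not used afterwards. The three limits are computed in Section \ref{ProofMain}. Section \ref{ProofSeries} brings the limit at $\kappa=1$ to the form given in \cite{AS2} and deduces the interpolation property. Appendix \ref{AppA} justifies a residue expansion.

\subsection{The ensemble and its correlation kernel}

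Fix an integer $\nu\ge0$ and let $\mu\in(0,1)$. Take independent $N\times(N+\nu)$ matrices $A$ and $B$ with i.i.d. standard complex Gaussian entries, and form
\[
X_1=\frac{1}{\sqrt2}\left(A-i\sqrt\mu B\right),\qquad
X_2=\frac{1}{\sqrt2}\left(A^*-i\sqrt\mu B^*\right).
\]
By \cite[Thm. 3.2]{AS1}, the squared singular values of $X_1X_2$ are a determinantal point process with kernel
\begin{equation}\label{KN}
K_N(x,y;\mu)=\frac2\mu\sum_{n=0}^{N-1}\frac{(n+\nu)!}{n!}\,p_n(x)\,q_n(y),\qquad x,y>0,
\end{equation}
where
\begin{align}
p_n(x)&=\sum_{k=0}^n\binom nk\frac{(-1)^k}{(k+\nu)!}
\left(\frac{2\sqrt x}{1-\mu}\right)^{k}I_k\left(\frac{1-\mu}{\mu}\sqrt x\right),\label{pn}\\
q_n(y)&=\sum_{l=0}^n\binom nl\frac{(-1)^l}{(l+\nu)!}
\left(\frac{2\sqrt y}{1+\mu}\right)^{l+\nu}K_{l+\nu}\left(\frac{1+\mu}{\mu}\sqrt y\right).\label{qn}
\end{align}
Here $I_m(z)$ and $K_m(z)$ are the modified Bessel functions. Formula \eqref{KN} is the sum $\sum_nP_n(x)Q_n(y)$ that defines the kernel in \cite{AS2}, with the prefactors of $P_n$ and $Q_n$ collected. Our proofs use nothing from \cite{AS1,AS2} beyond this definition.

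\subsection{The Bessel kernel and the Meijer G-kernel}

In the normalisation of \cite{AS2} the Bessel kernel reads
\begin{equation}\label{BesselKernel}
\begin{split}
S^{\sqrt{\Bessel}}(x,y)
&=\left(\frac yx\right)^{\frac\nu2}
\frac{2\sqrt y\,J_{\nu-1}(2\sqrt y)J_\nu(2\sqrt x)-2\sqrt x\,J_{\nu-1}(2\sqrt x)J_\nu(2\sqrt y)}{(x-y)\sqrt{xy}}\\
&=\left(\frac yx\right)^{\frac\nu2}\frac{2}{\sqrt{xy}}\int_0^1J_\nu(2\sqrt{ux})J_\nu(2\sqrt{uy})\,du .
\end{split}
\end{equation}
The second equality is Lommel's integral \cite[Sec. 10.22(i)]{NIST}. The Meijer G-kernel is
\begin{equation}\label{MeijerKernel}
S^{\Ind}_{\nu,0}(x,y)=\int_0^1\varphi(ux)\,\psi(uy)\,du,
\end{equation}
where, with any $c>0$,
\begin{align}
\varphi(x)&=G^{1,0}_{0,3}\left(\begin{matrix}-\\0,-\nu,0\end{matrix}\,\bigg|\,x\right)
=\sum_{k=0}^\infty\frac{(-x)^k}{(k!)^2(k+\nu)!},\label{phi}\\
\psi(y)&=G^{2,0}_{0,3}\left(\begin{matrix}-\\\nu,0,0\end{matrix}\,\bigg|\,y\right)
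=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\Gamma(s+\nu)\Gamma(s)}{\Gamma(1-s)}\,y^{-s}\,ds.\label{psi}
\end{align}
See \cite[Thm. 5.3]{KZ} for this form of the kernel and for the equivalent double contour integral.

\subsection{The hard edge scaling limits}

The following is the main theorem of \cite[Sec. 1.4]{AS2}, with one constant corrected. As in \cite{Liu} we allow general sequences $\mu(N)$. For $\mu=gN^{-\kappa}$ the three cases are $\kappa>1$, $\kappa=1$ and $0\le\kappa<1$.

\begin{thm}\label{Main}
Let $\mu=\mu(N)\in(0,1)$. The following limits hold uniformly for $x,y$ in compact subsets of $(0,\infty)$.

\noindent\textbf{(a)} If $N\mu\to0$, then
\[
\lim_{N\to\infty}\frac1{N^2}K_N\left(\frac{x^2}{4N^2},\frac{y^2}{4N^2};\mu\right)e^{\frac{y-x}{2N\mu}}
=S^{\sqrt{\Bessel}}(x,y).
\]
\textbf{(b)} If $N\mu\to g\in(0,\infty)$, then
\[
\lim_{N\to\infty}\frac1{N^2}K_N\left(\frac{x^2}{4N^2},\frac{y^2}{4N^2};\mu\right)=\mathbb S(x,y;g),
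\]
where $\mathbb S$ is the continuous function given for $x\ne y$ by
\begin{equation}\label{Skernel}
\begin{split}
\mathbb S(x,y;g)={}&\frac{8}{(x^2-y^2)g}\,\frac1{(2\pi i)^2}\int_\Sigma dt\int_\Sigma ds\,
\frac{\Gamma(-t)\Gamma(-s)\,x^ty^{s+\nu}}{\Gamma(t+\nu+1)\Gamma(s+\nu+1)}\\
&\times\left[\mathcal P(s,t,\nu)-g(s^2+t^2+\nu s-st)\right]
I_t\left(\frac x{2g}\right)K_{s+\nu}\left(\frac y{2g}\right),
\end{split}
\end{equation}
with
\[
\mathcal P(s,t,\nu)=\tfrac14(t-s)\left(t^2+s^2+(t+s)(\nu-1)-\nu\right).
\]
The contour $\Sigma$ is a counterclockwise loop around $[0,\infty)$, which we take to be the boundary of the half-strip $\re t\ge-\frac14$, $|\im t|\le1$.

\noindent\textbf{(c)} If $N\mu\to\infty$, then
\[
\lim_{N\to\infty}\frac\mu NK_N\left(\frac{\mu x}N,\frac{\mu y}N;\mu\right)=S^{\Ind}_{\nu,0}(x,y).
\]
\end{thm}

\begin{rem}\label{Factor}
The arXiv version of \cite{AS2}, which is the one we follow, has $4$ in place of $8$ in \eqref{Skernel}. The factor $2$ in \eqref{KN} belongs to the function $Q_n$ of \cite{AS2}, and it is missing from the double integral in \cite[Prop. 1.4]{AS2}. The kernel printed there is therefore one half of the limit. Parts (a) and (c) hold as printed. Proposition \ref{PropCompare} below shows that the constant $8$ agrees with the limit computed in \cite{ACLS}.
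\end{rem}

\subsection{Series form of the interpolating kernel}

In case (b) our argument first gives the limit as a series. Put
\begin{equation}\label{ab}
a_k=\frac{(-1)^kx^k}{k!\,(k+\nu)!}\,I_k\left(\frac x{2g}\right),\qquad
b_l=\frac{(-1)^ly^{l+\nu}}{l!\,(l+\nu)!}\,K_{l+\nu}\left(\frac y{2g}\right).
\end{equation}

\begin{prop}\label{PropSeries}
For $x,y,g>0$ the kernel \eqref{Skernel} equals
\begin{equation}\label{Sseries}
\mathbb S(x,y;g)=\frac2g\sum_{k,l\ge0}\frac{a_kb_l}{k+l+\nu+1}.
\end{equation}
The series converges absolutely and locally uniformly, including at $x=y$.
\end{prop}

\subsection{The interpolation property}

Because $\mu(N)$ is arbitrary in Theorem \ref{Main}, the interpolation property found in \cite[Sec. 1.6]{AS2} needs no further estimates. We state it in the normalisation \eqref{Skernel}. The second limit includes a conjugating factor, as in \cite[Thm. 1.5]{ACLS}, which does not change the point process.

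\begin{cor}\label{CorInterpolation}
Uniformly for $x,y$ in compact subsets of $(0,\infty)$,
\[
\lim_{g\to\infty}g\,\mathbb S\left(2\sqrt{gx},2\sqrt{gy};g\right)=S^{\Ind}_{\nu,0}(x,y),\qquad
\lim_{g\to0}e^{\frac{y-x}{2g}}\,\mathbb S(x,y;g)=S^{\sqrt{\Bessel}}(x,y).
\]
\end{cor}

\section{Comparing two forms of the interpolating kernel}\label{Comparison}

For $N\mu\to g$, the limit of $\frac1{4N^2}K_N\big(\frac{x^2}{4N^2},\frac{y^2}{4N^2};\mu\big)$ is expressed in \cite[Thm. 1.4]{ACLS} through a rescaled version of Liu's kernel. For our model it reads
\begin{equation}\label{KII}
\mathbb K_{\mathrm{II}}(x^2,y^2;4g)=\frac1{2g}\oint\frac{d\eta}{2\pi i}\oint\frac{d\zeta}{2\pi i}\,
F(\eta)H(\zeta)\left(\frac\eta\zeta\right)^{\nu}\frac{e^{1/\eta-1/\zeta}}{\zeta-\eta},
\end{equation}
where
\[
F(\eta)=I_0\left(\frac x{2g}\sqrt{1-4g\eta}\right),\qquad
H(\zeta)=K_0\left(\frac y{2g}\sqrt{1-4g\zeta}\right).
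\]
The contours are counterclockwise circles about the origin with $|\zeta|<|\eta|<1/(4g)$. The series \eqref{Sseries} provides the direct map between \eqref{Skernel} and \eqref{KII} that was asked for in \cite{ACLS}.

\begin{prop}\label{PropCompare}
We have $\mathbb S(x,y;g)=4\,\mathbb K_{\mathrm{II}}(x^2,y^2;4g)$.
\end{prop}

\begin{proof}
Insert into \eqref{KII} the identity
\[
\frac{e^{1/\eta-1/\zeta}}{\zeta-\eta}=\frac1{\zeta-\eta}+\frac1{\zeta\eta}\int_0^1e^{u/\eta-u/\zeta}\,du .
\]
The first term contributes nothing, since its $\eta$-integral is $-F(\zeta)H(\zeta)$, which is analytic for $|\zeta|<1/(4g)$. In the second term the variables separate. The multiplication theorem \cite[(10.44.1)]{NIST} gives the Taylor series
\[
F(\eta)=\sum_{k\ge0}\frac{(-x\eta)^k}{k!}I_k\left(\frac x{2g}\right),\qquad
H(\zeta)=\sum_{m\ge0}\frac{(y\zeta)^m}{m!}K_m\left(\frac y{2g}\right).
\]
Hence
\[
\oint\frac{d\eta}{2\pi i}\,\eta^{\nu-1}e^{u/\eta}F(\eta)=\sum_{k\ge0}a_ku^{k+\nu},\qquad
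\oint\frac{d\zeta}{2\pi i}\,\zeta^{-\nu-1}e^{-u/\zeta}H(\zeta)=\sum_{l\ge0}b_lu^l .
\]
Multiply these, integrate over $u$, and compare with \eqref{Sseries}.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofMain}

Throughout, $x$ and $y$ lie in a fixed compact subset of $(0,\infty)$ and $N$ is large. The letter $C$ denotes constants that do not depend on $N$, $x$, $y$, or on any summation or integration variable.

\subsection{Bessel functions}

We recall from \cite[Secs. 10.25, 10.29, 10.32, 10.40]{NIST} the power series $I_m(z)=\sum_{j\ge0}(z/2)^{m+2j}/(j!\,\Gamma(m+j+1))$ and the following facts, for $z>0$ and integer $m$:
\begin{gather}
I_m(z)=\frac1\pi\int_0^\pi e^{z\cos\theta}\cos m\theta\,d\theta,\qquad
K_m(z)=\int_0^\infty e^{-z\cosh\theta}\cosh m\theta\,d\theta,\label{integrals}\\
I_{m-1}(z)=I_{m+1}(z)+\frac{2m}zI_m(z),\qquad
K_{m-1}(z)=K_{m+1}(z)-\frac{2m}zK_m(z),\label{recurrences}\\
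\lim_{z\to\infty}\sqrt z\,e^{-z}I_m(z)=\frac1{\sqrt{2\pi}},\qquad
\lim_{z\to\infty}\sqrt z\,e^{z}K_m(z)=\sqrt{\frac\pi2}.\label{asymptotics}
\end{gather}
By \eqref{integrals} we have $I_m\le I_0$, and $K_m$ increases with $m\ge0$. So \eqref{recurrences} gives $K_{m+1}\le(1+2m/z)K_m$ for $m\ge1$. Thus, for all $m\ge0$,
\begin{equation}\label{bounds}
0<I_m(z)\le I_0(z),\qquad 0<K_m(z)\le m!\,(1+2/z)^mK_1(z).
\end{equation}

\subsection{Parts (a) and (b)}

In both cases $N\mu$ is bounded. Therefore $\mu\to0$, and
\[
z=\frac{(1-\mu)x}{2N\mu},\qquad w=\frac{(1+\mu)y}{2N\mu}
\]
are bounded below by a positive constant. Insert \eqref{pn} and \eqref{qn} into \eqref{KN} and sum over $n$ first. This gives
\begin{equation}\label{doublesum}
\frac{e^{w-z}}{N^2}K_N\left(\frac{x^2}{4N^2},\frac{y^2}{4N^2};\mu\right)
=\sum_{k,l\ge0}\frac{(-1)^{k+l}\,c_N(k,l)\,E_N(k,l)}{k!\,(k+\nu)!\,l!\,(l+\nu)!}
\left(\frac x{1-\mu}\right)^k\left(\frac y{1+\mu}\right)^{l+\nu},
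\end{equation}
where
\begin{align*}
c_N(k,l)&=\frac1N\sum_{n=0}^{N-1}\frac{(n+\nu)!}{n!\,N^\nu}\cdot\frac{k!}{N^k}\binom nk\cdot\frac{l!}{N^l}\binom nl,\\
E_N(k,l)&=\frac{2e^{w-z}}{N\mu}I_k(z)K_{l+\nu}(w)
=\frac{4\,\big(\sqrt z\,e^{-z}I_k(z)\big)\big(\sqrt w\,e^{w}K_{l+\nu}(w)\big)}{\sqrt{(1-\mu^2)xy}} .
\end{align*}

Each summand of $c_N(k,l)$ lies between $0$ and $\nu!$. For fixed $k,l$ it equals $(n/N)^{k+l+\nu}+O(1/N)$, uniformly in $n<N$. Hence
\[
0\le c_N(k,l)\le\nu!,\qquad
\lim_{N\to\infty}c_N(k,l)=\int_0^1u^{k+l+\nu}\,du=\frac1{k+l+\nu+1}.
\]
Since $z$ and $w$ are bounded below, \eqref{bounds} and \eqref{asymptotics} give $0<E_N(k,l)\le C^{l+1}(l+\nu)!$. The terms of \eqref{doublesum} are thus bounded in modulus by $C^{k+l+1}/(k!\,l!)$, which is summable. We may therefore take the limit term by term. The termwise limits below are uniform in $x,y$, and so the limit of the sum is uniform too.

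In case (a) we have $z,w\to\infty$, so $E_N(k,l)\to2/\sqrt{xy}$ by \eqref{asymptotics}. The limit of \eqref{doublesum} is
\[
\frac2{\sqrt{xy}}\int_0^1(uy)^\nu\sum_{k\ge0}\frac{(-ux)^k}{k!\,(k+\nu)!}\sum_{l\ge0}\frac{(-uy)^l}{l!\,(l+\nu)!}\,du .
\]
By the power series of $J_\nu$ this is the second line of \eqref{BesselKernel}. Since $w-z=\frac{y-x}{2N\mu}+\frac{x+y}{2N}$, part (a) follows.

In case (b) we have $z\to x/(2g)$ and $w\to y/(2g)$. After division by the convergent factor $e^{w-z}$, the limit of \eqref{doublesum} is the right-hand side of \eqref{Sseries}. Part (b) now follows from Proposition \ref{PropSeries}, which is proved in Section \ref{ProofSeries}.\qed

\subsection{Part (c)}

Put
\[
\beta=\frac{(1-\mu)^2}{4N\mu},\qquad \gamma=\frac{(1+\mu)^2}{4N\mu}=\beta+\frac1N .
\]
Both tend to $0$. For $u\in(0,1)$ let $n=\lfloor Nu\rfloor$. The power series of $I_k$ turns \eqref{pn} into
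\[
p_n\left(\frac{\mu x}N\right)=\sum_{k,j\ge0}\binom nk\frac{(-x/N)^k(\beta x)^j}{(k+\nu)!\,j!\,(k+j)!}.
\]
The terms are bounded in modulus by $C^{k+j}/(k!\,j!)$, and only those with $j=0$ survive in the limit. Hence
\begin{equation}\label{plimit}
\left|p_n\left(\frac{\mu x}N\right)\right|\le C,\qquad
\lim_{N\to\infty}p_n\left(\frac{\mu x}N\right)=\varphi(ux),
\end{equation}
where for each $u$ the limit is uniform in $x$.

For $q_n$ we use the classical Hankel integral \cite[(10.22.46)]{NIST}
\begin{equation}\label{Hankel}
\frac2{m!}\left(\frac y\gamma\right)^{\frac m2}K_m(2\sqrt{\gamma y})
=\int_0^\infty\frac{J_0(2\sqrt{vy})}{(v+\gamma)^{m+1}}\,dv,\qquad m=0,1,2,\dots
\end{equation}
It converges absolutely, because $|J_0(2\sqrt{vy})|\le C(vy)^{-1/4}$. When $y$ is replaced by $\mu y/N$ in \eqref{qn}, the base of the power becomes $N^{-1}\sqrt{y/\gamma}$ and the argument of $K_{l+\nu}$ becomes $2\sqrt{\gamma y}$. Apply \eqref{Hankel} with $m=l+\nu$ and sum over $l$ by the binomial theorem:
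\[
2q_n\left(\frac{\mu y}N\right)=\int_0^\infty Nr^{\nu+1}(1-r)^nJ_0(2\sqrt{vy})\,dv,\qquad r=\frac1{N(v+\gamma)} .
\]
Note that $0<r<1$, since $N\gamma>1$. Writing $\frac1N\sum_n$ as an integral over $u$, we obtain from \eqref{KN} the exact formula
\begin{equation}\label{exact}
\frac\mu NK_N\left(\frac{\mu x}N,\frac{\mu y}N;\mu\right)
=\int_0^1\!\!\int_0^\infty p_n\left(\frac{\mu x}N\right)W_N(u,v)\,J_0(2\sqrt{vy})\,dv\,du,
\end{equation}
where
\[
W_N(u,v)=N\,\frac{(n+\nu)!}{n!}\,r^{\nu+1}(1-r)^n .
\]
For fixed $u,v$ we have $n/N\to u$ and $Nr\to1/v$. So $W_N(u,v)\to u^\nu v^{-\nu-1}e^{-u/v}$.

To dominate $W_N$, use the inequality $\binom{n+m}{m}r^m(1-r)^n\le1$ with $m=\nu$ and with $m=\nu+1$. It gives
\[
W_N(u,v)\le\nu!\,Nr\le\frac{\nu!}v
\qquad\text{and}\qquad
W_N(u,v)\le\frac{(\nu+1)!\,N}{n+\nu+1}\le\frac{(\nu+1)!}u .
\]
The integrand in \eqref{exact} is thus bounded in modulus by $Cv^{-1/4}/\max(u,v)$. This majorant is integrable, since its integral over $v$ is $\frac{16}3Cu^{-1/4}$. It does not depend on $x,y$, and for fixed $u,v$ the integrand converges uniformly in $x,y$. By dominated convergence and the substitution $v\mapsto uv$, the right-hand side of \eqref{exact} tends uniformly to
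\[
\int_0^1\varphi(ux)\,h(uy)\,du,\qquad\text{where}\quad
h(y)=\int_0^\infty v^{-\nu-1}e^{-1/v}J_0(2\sqrt{vy})\,dv .
\]

It remains to see that $h=\psi$. For $0<\re s<\frac14$ the integral $\int_0^\infty y^{s-1}J_0(2\sqrt y)\,dy=\Gamma(s)/\Gamma(1-s)$ converges absolutely, see \cite[(10.22.43)]{NIST} for its value. By Fubini's theorem,
\[
\int_0^\infty y^{s-1}h(y)\,dy=\frac{\Gamma(s)}{\Gamma(1-s)}\int_0^\infty v^{-s-\nu-1}e^{-1/v}\,dv
=\frac{\Gamma(s)\Gamma(s+\nu)}{\Gamma(1-s)} .
\]
The right-hand side decays exponentially on vertical lines, and $h$ is continuous on $(0,\infty)$. Mellin inversion shows that $h$ is the function \eqref{psi}. This proves part (c).\qed

\section{Proof of Proposition \ref{PropSeries} and Corollary \ref{CorInterpolation}}\label{ProofSeries}

\begin{proof}[Proof of Proposition \ref{PropSeries}]
By \eqref{bounds} we have $|a_k|,|b_k|\le C^{k+1}/k!$, locally uniformly in $x,y,g$. So \eqref{Sseries} and all series below converge absolutely and locally uniformly.

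Put $\lambda_k=k(k+\nu)$. In terms of \eqref{ab}, the recurrences \eqref{recurrences} read
\begin{align*}
x^2a_k&=\lambda_{k+1}\lambda_{k+2}\,a_{k+2}-4g\,(k+1)\lambda_{k+1}\,a_{k+1},\\
y^2b_l&=\lambda_{l+1}\lambda_{l+2}\,b_{l+2}+4g\,(l+\nu+1)\lambda_{l+1}\,b_{l+1}.
\end{align*}
Shifting the indices and using $\lambda_0=0$, we find
\begin{equation}\label{shift}
(x^2-y^2)\sum_{k,l\ge0}\frac{a_kb_l}{k+l+\nu+1}
=\sum_{k,l\ge0}a_kb_l\left[\frac{\lambda_{k-1}\lambda_k-\lambda_{l-1}\lambda_l}{k+l+\nu-1}
-4g\,\frac{k\lambda_k+(l+\nu)\lambda_l}{k+l+\nu}\right].
\end{equation}
Fractions with zero denominator do not arise from the shift, and are to be read as $0$.

Both fractions are polynomials. Indeed, with $\rho_k=k(k+\nu-1)$ we have $\lambda_{k-1}\lambda_k=\rho_k(\rho_k-\nu)$ and $\rho_k-\rho_l=(k-l)(k+l+\nu-1)$. Hence
\[
\lambda_{k-1}\lambda_k-\lambda_{l-1}\lambda_l=(\rho_k-\rho_l)(\rho_k+\rho_l-\nu)
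=4\,(k+l+\nu-1)\,\mathcal P(l,k,\nu).
\]
For the second fraction, multiplying out gives
\[
k\lambda_k+(l+\nu)\lambda_l=k^2(k+\nu)+l(l+\nu)^2=(k+l+\nu)(l^2+k^2+\nu l-lk).
\]
The first denominator vanishes only for $(k,l,\nu)=(1,0,0)$, $(0,1,0)$, $(0,0,1)$, and there $\mathcal P(l,k,\nu)=0$. The second vanishes only at $(0,0,0)$, and there $l^2+k^2+\nu l-lk=0$. So the right-hand side of \eqref{shift} equals
\begin{equation}\label{residues}
4\sum_{k,l\ge0}a_kb_l\left[\mathcal P(l,k,\nu)-g(l^2+k^2+\nu l-lk)\right].
\end{equation}

The residue of $\Gamma(-t)$ at $t=k$ is $-(-1)^k/k!$. Thus the sum in \eqref{residues} is the residue expansion of $(2\pi i)^{-2}$ times the double integral in \eqref{Skernel}, see Appendix \ref{AppA}. Multiplying \eqref{shift} by $2/\big(g(x^2-y^2)\big)$ gives \eqref{Sseries} for $x\ne y$. The series provides the continuous extension to $x=y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorInterpolation}]
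Fix a compact set and a sequence $g_j\to\infty$. By Theorem \ref{Main} (b) we can choose $N_1<N_2<\cdots$ such that $\mu_j=g_j/N_j<1$ and, on this set,
\[
\left|g_j\,\mathbb S\left(2\sqrt{g_jx},2\sqrt{g_jy};g_j\right)
-\frac{\mu_j}{N_j}K_{N_j}\left(\frac{\mu_jx}{N_j},\frac{\mu_jy}{N_j};\mu_j\right)\right|\le\frac1j .
\]
Since $N_j\mu_j\to\infty$, part (c) applied along this subsequence gives the first limit. For $g_j\to0$, approximate $e^{(y-x)/(2g_j)}\mathbb S(x,y;g_j)$ in the same way and apply part (a).
\end{proof}

\appendix
\section{Justification of the residue expansion}\label{AppA}

Fix $x,y,g>0$. The double integral in \eqref{Skernel} is a finite linear combination of products of single integrals over $\Sigma$. Each integrand is a power of $t$ times one of
\begin{equation}\label{integrands}
\frac{\Gamma(-t)\,x^t}{\Gamma(t+\nu+1)}I_t\left(\frac x{2g}\right),\qquad
\frac{\Gamma(-t)\,y^{t+\nu}}{\Gamma(t+\nu+1)}K_{t+\nu}\left(\frac y{2g}\right).
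\end{equation}
The Bessel functions are entire in their order. So the only poles of \eqref{integrands} are at $t=k=0,1,2,\dots$, with residues $-a_k$ and $-b_k$.

Let $\sigma=\re t\ge1$ and $|\im t|\le1$, and let $t$ be at distance at least $\frac12$ from the integers. Stirling's formula gives $|\Gamma(t+1)|\ge\Gamma(\sigma+1)/C$, and likewise with $t+\nu$ in place of $t$. The reflection formula then gives $|\Gamma(-t)|\le C/\Gamma(\sigma+1)$. The power series of $I_t$ and the second integral in \eqref{integrals} remain valid for complex order. Together with \eqref{bounds} they show that, for fixed $z>0$,
\[
|I_t(z)|\le\frac{(z/2)^\sigma I_0(z)}{|\Gamma(t+1)|},\qquad
|K_{t+\nu}(z)|\le K_{\lceil\sigma\rceil+\nu}(z)\le C^\sigma\,\Gamma(\sigma+\nu+1).
\]
Both functions \eqref{integrands} are therefore bounded by $C^\sigma/\Gamma(\sigma+1)$. Hence the integrals over $\Sigma$ converge absolutely, and the integrals over the closing segments $\re t=m+\frac12$ tend to $0$ as the integer $m$ tends to infinity. Each single integral thus equals $2\pi i$ times the sum of its residues.

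\end{document}
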